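\documentclass[11pt, letterpaper, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{problem}{Problem}
\newtheorem*{lebesgue}{Lebesgue's Covering Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

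\begin{document}

\title{The Depth of Nonnegative $C^m(\mathbb{R}^n)$ Extension Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that nonnegative $C^m(\Rn)$ extension operators of bounded depth exist if and only if $m\le 2$ or $n=1$. This settles a problem of Jiang and Luli. Our operators require no auxiliary parameter. The least possible depth is $n+1$ for $m=1$, is $m+1$ for $n=1$, and is asymptotic to $3n\cdot 2^{n-1}$ for $m=2$. The same results hold for two-sided range restrictions.
\end{abstract}

\section{Introduction}

Let $m,n$ be positive integers. The space $C^m(\Rn)$ consists of the real functions with bounded continuous derivatives through order $m$, normed by
\[
\norm{F}_{C^m(\Rn)}:=\sup_{x\in\Rn}\Big(\sum_{\abs{\alpha}\le m}\abs{\d^\alpha F(x)}^2\Big)^{1/2}.
\]
Throughout, $I\ne\R$ is a closed interval with nonempty interior; the main example is $I=[0,\infty)$. Let $C^m_I(\Rn)$ be the set of $I$-valued functions in $C^m(\Rn)$. For a finite set $E\subset\Rn$, with $\#(E)$ elements, let $C^m_I(E)$ be the set of all $f:E\to I$, and put
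\[
\norm{f}_{C^m_I(E)}:=\inf\set{\norm{F}_{C^m(\Rn)}: F\in C^m_I(\Rn),\ F|_E=f}.
\]
F.~Jiang and G.K.~Luli \cite[Problem 3]{JL-Ext} asked the following question for $I=[0,\infty)$.

\begin{problem}\label{prob}
Are there constants $C,D$ such that every finite set $E\subset\Rn$ carries a map $\E:C^m_I(E)\to C^m_I(\Rn)$ with the following two properties?
\begin{enumerate}[(A)]
\item For every $f$, we have $\E(f)|_E=f$ and $\norm{\E(f)}_{C^m(\Rn)}\le C\norm{f}_{C^m_I(E)}$.
\item For every $x\in\Rn$, there is a set $S(x)\subset E$ of at most $D$ points such that $f|_{S(x)}$ determines the numbers $\d^\alpha\E(f)(x)$, $\abs{\alpha}\le m$.
\end{enumerate}
\end{problem}

Such a map is said to have \underline{depth} at most $D$. Let $D_I(m,n)$ be the least $D$ for which the answer is positive with some $C$, and let $D_I(m,n)=\infty$ if there is no such $D$. Our main result answers Problem \ref{prob} for all $m$ and $n$.

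\begin{theorem}\label{thm.main}
The depth $D_I(m,n)$ is finite if and only if $m\le2$ or $n=1$. More precisely:
\begin{enumerate}[(A)]
\item $D_I(1,n)=n+1$ and $D_I(m,1)=m+1$.
\item $3(n-1)2^{n-1}+3\le D_I(2,n)\le(n+1)(3\cdot2^{n-1}-1)$. In particular, $D_I(2,n)=(1+O(1/n))\cdot 3n\cdot 2^{n-1}$.
\item $D_I(m,n)=\infty$ for $m\ge3$ and $n\ge2$.
\end{enumerate}
In the upper bounds, $C$ depends only on $m$ and $n$, the sets $S(x)$ do not depend on $I$, and $f|_{S(x)}$ determines $\E(f)$ on a neighborhood of $x$.
\end{theorem}

Let us compare Theorem \ref{thm.main} with earlier work. In the absence of a constraint, linear extension operators of bounded depth exist for all $m,n$, by a theorem of C.~Fefferman \cite{F05}; see also \cite{L10}. They underlie the Fefferman--Klartag algorithms \cite{FK09}. For nonnegative functions, Jiang and Luli constructed an operator of depth four when $(m,n)=(2,1)$ in \cite{JL20}. When $(m,n)=(2,2)$, they constructed in \cite{JL-Ext} an operator $\E(f,M)$ of bounded depth that takes as a second argument an upper bound $M$ for the trace norm of $f$, and has norm at most $CM$. Fefferman, Jiang, and Luli \cite{FJL23} extended this to $m=2$, all $n$, and two-sided restrictions, still with the parameter $M$. Since a nearly optimal $M$ depends on all the values of $f$, these operators do not answer Problem \ref{prob}. Theorem \ref{thm.main}(B) removes the parameter and gives an asymptotically optimal depth. In the plane it reads $9\le D_I(2,2)\le15$. We do not determine the exact value of $D_I(2,n)$ for $n\geq2$.

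Part (C) holds in a strong form. Even if the parameter $M$ is allowed, a single value of the extension may have to depend on almost all of the data.\footnote{In \cite[Problem 3]{JL-Ext}, condition (B) is printed with $\abs{\alpha}\le2$. By Theorem \ref{thm.neg} and the last sentence of Theorem \ref{thm.main}, the set of $(m,n)$ with a positive answer does not depend on how many derivatives appear in (B).}

\begin{theorem}\label{thm.neg}
Let $m\ge3$ and $n\ge2$. There exists $M_0=M_0(m,n,I)$ such that for every $C_0\ge1$ and every $N\ge2m-1$, there are a set $E\subset\Rn$ with $\#(E)=N$ and a point $x_*\in\Rn$ with the following properties.
\begin{enumerate}[(A)]
\item Suppose $\E$ assigns to each $f$ with $\norm{f}_{C^m_I(E)}\le M_0$ an extension $\E(f)\in C^m_I(\Rn)$ of norm at most $C_0M_0$. If $S\subset E$ and $f|_S$ determines $\E(f)(x_*)$, then $\#(S)\ge N-2m+2$.
\item Suppose $S_1,\dots,S_L\subset E$ have at most $k$ points each, and $\norm{f}_{C^m_I(E)}\le C_0\max_\ell\norm{f}_{C^m_I(S_\ell)}$ for all $f$. Then $L\binom k2\ge\binom{N-2m+3}{2}$.
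\end{enumerate}
\end{theorem}

By the finiteness principle of Fefferman, Israel, and Luli \cite{FIL17}, the nonnegative trace norm can be tested on subsets of bounded size. For $m=2$, a list of $O(N)$ such subsets suffices \cite{JL-Alg,FJL23}, and this is how the norm is computed there. Theorem \ref{thm.neg}(B) shows that no such list exists in general for $m\ge3$, $n\ge2$. It does not rule out fast algorithms of a different design. Bounded depth is also known to fail, for other reasons, for linear Sobolev extension \cite{FIL14}.

Our construction for $m=2$ also gives the optimal size of the test sets.

\begin{theorem}\label{thm.fp}
For every finite $E\subset\Rn$ and every $f\in C^2_I(E)$,
\[
\norm{f}_{C^2_I(E)}\le C(n)\max\set{\norm{f}_{C^2_I(S)}:S\subset E,\ \#(S)\le3\cdot2^{n-1}}.
\]
The number $3\cdot2^{n-1}$ cannot be lowered.
\end{theorem}

Without the constraint, this is a theorem of P.~Shvartsman \cite{Shv87}; see also \cite{BS01}. With it, the best earlier number we know of is $2^{n+1}$, which comes from the bound for shape fields in \cite{JLO}.

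Here is an outline of the arguments. For $m=2$, the task is to choose a field of gradients. A small subset of $E$ may determine, up to an error, the component of the gradient along a subspace of dimension $k$. For $k=n,n-1,\dots,1$ in turn, we pick at each location a subset with nearly the smallest error, and overwrite the corresponding component of the field. This descent, with subsets doubling in size from one dimension to the next, is modeled on the Lipschitz selection method of Brudnyi and Shvartsman \cite{BS01,Shv01}. We add two features. First, gradients are damped by a factor computed from a ratio of two data values. This replaces the comparison of $f$ with $M\delta^2$ at scale $\delta$, through which the parameter enters \cite{JL-Ext}. Second, all $n$ corrections are evaluated at the same point, so their depths add rather than multiply. The matching lower bound comes from applying Lebesgue's covering theorem at a sequence of separated scales.

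For $m\ge3$, the obstruction is that a zero of $f$ forces the gradient of a nonnegative extension to vanish. We construct data in which this information matters far away, while the location of the zero cannot be detected from the other values.

For background on Whitney's extension problems \cite{W34-1,W34-2}, the reader may consult the book \cite{FI20}.

\section{Preliminaries}

The letters $c,C$ stand for positive constants that depend only on $m$ and $n$ and may change from line to line. Balls $B(x,r)$ are open. We write $\Pi_V$ for the orthogonal projection onto a subspace $V$. In each dimension, we fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $B(0,1/4)$ and compactly supported in $B(0,1/2)$.

For a twice continuously differentiable function $\phi$, we set
\[
[\phi]:=\sup\abs{\nabla^2\phi},\qquad \norm{\phi}_*:=\max\set{\sup\abs{\phi},\ \sup\abs{\nabla\phi},\ [\phi]},
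\]
where $\abs{\nabla^2\phi}$ is the operator norm of the Hessian. The norms $\norm{\cdot}_*$ and $\norm{\cdot}_{C^2(\Rn)}$ are equivalent.

For a finite set $S$, let $r_j(y,S)$ be the minimum of $1$ and the distance from $y$ to the $j$-th nearest point of $S$, with $r_j(y,S)=1$ if $\#(S)<j$. This function of $y$ is $1$-Lipschitz, and it is positive if $j\ge2$.

\subsection{Local interpolants}

For each nonempty finite set $S$ and each function from $S$ to $I$, we fix once and for all an extension in $C^m_I(\Rn)$ whose norm is at most twice the trace norm. (If the trace norm is zero, we take the zero function.) Given $f\in C^m_I(E)$ and $S\subset E$, we write $F_S$ for the chosen extension of $f|_S$. Thus $F_S$ depends only on $f|_S$.

For $t\in I$, let $d(t)$ be the distance from $t$ to the boundary of $I$. The next inequality is classical; see \cite{G63}.

\begin{lemma}\label{lem.glaeser}
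Let $F\in C^2_I(\Rn)$ with $[F]\le M$. Then $\abs{\nabla F}^2\le2M\,d(F)$, and $\sqrt{d(F)}$ is Lipschitz with constant $\sqrt{M/2}$.
\end{lemma}

\begin{proof}
Let $\tau$ be a finite endpoint of $I$, and let $G=\pm(F-\tau)$, with the sign that makes $G\geq0$. Then $0\le G(x)+\nabla G(x)\cdot\xi+M\abs{\xi}^2/2$ for all $\xi$. Minimizing in $\xi$ gives $\abs{\nabla G}^2\le2MG$. Hence $|\nabla\sqrt{G+\epsilon}|\le\sqrt{M/2}$ for $\epsilon>0$. Now let $\epsilon\to0$ and take the minimum over the endpoints.
\end{proof}

\subsection{Coverings and partitions of unity}

We will use the following theorem; see \cite[Chapter IV]{HW}.

\begin{lebesgue}
Suppose a closed $k$-dimensional cube is covered by finitely many closed sets, or by finitely many relatively open sets, none of which meets two opposite faces. Then some $k+1$ of the sets have a common point.
\end{lebesgue}

We also need a Whitney partition of unity with overlap $n+1$. We obtain it by the standard device of shifted dyadic grids, as used for instance in \cite{Chan}.

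\begin{lemma}\label{lem.pou}
Let $\rho:\Rn\to(0,1]$ be $1$-Lipschitz. There are a locally finite family $\Q$ of closed cubes and smooth functions $\theta_Q\ge0$, supported in $Q\in\Q$, with $\sum_Q\theta_Q\equiv1$, such that the following hold.
\begin{enumerate}[(A)]
\item $\Q$ is divided into $n+1$ subfamilies, each consisting of pairwise disjoint cubes.
\item For $y\in Q\in\Q$, we have $\diam Q\le\rho(y)/10$ and $\abs{\d^\alpha\theta_Q(y)}\le C\rho(y)^{-\abs{\alpha}}$ for $\abs{\alpha}\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=2n+1$. For $i=0,\dots,n$, translate the half-open dyadic cubes by $\frac ip(1,\dots,1)$, and let $\mathcal W_i$ consist of the maximal translated cubes $W$ with $\diam W\le\frac1{10}\inf_W\rho$. Each $\mathcal W_i$ partitions $\Rn$. By maximality and the Lipschitz condition,
\begin{equation}\label{eq.size}
\rho(y)/22\le\diam W\le\rho(y)/10\quad\text{for }y\in W\in\mathcal W_i.
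\end{equation}

Fix $y$, and let $W_i\in\mathcal W_i$ contain $y$. By \eqref{eq.size}, there is $k\ge0$ such that each $W_i$ has sidelength $2^{-k}$ or $2^{1-k}$. Since $p$ is odd, the $n+1$ sets $\frac ip+2^{-k}\mathbb Z$ are at mutual distance at least $2^{-k}/p$. So each of the $n$ coordinates of $y$ is at distance less than $2^{-k}/(2p)$ from at most one of them. For some $i$, therefore, $\dist(y,\d W_i)\ge2^{-k}/(2p)$, and $y$ lies in the closed concentric cube $(1-\frac1{2p})\overline{W_i}$.

Let $\Q$ consist of the cubes $Q=(1-\frac1{4p})\overline W$ for $W\in\mathcal W_i$, $0\le i\le n$. For each of them, take a rescaled standard bump function that is supported in $Q$ and equals $1$ on $(1-\frac1{2p})\overline W$. The sum of the bumps lies between $1$ and $n+1$. Dividing by it gives the $\theta_Q$, and (B) follows from \eqref{eq.size}.
\end{proof}

We write $y_Q$ for the center of $Q$. For $y\in Q$, we have $\rho(y_Q)\le1.1\rho(y)$. Since the cubes are closed and locally finite, each $y$ has a neighborhood that meets only the cubes containing $y$, and there are at most $n+1$ of those. If $Q_0$ is one of them, then at $y$ we have the usual identity
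\begin{equation}\label{eq.leibniz}
\d^\alpha\sum_Q\theta_QG_Q=\sum_{Q\ni y}\theta_Q\,\d^\alpha G_Q+\sum_{Q\ni y}\sum_{0<\beta\le\alpha}\binom\alpha\beta\d^\beta\theta_Q\cdot\d^{\alpha-\beta}(G_Q-G_{Q_0}).
\end{equation}

\section{Extension operators of bounded depth}\label{S.upper}

In this section we prove the upper bounds in Theorem \ref{thm.main} and the inequality in Theorem \ref{thm.fp}. If $\#(E)\le m$, we take $\E(f)=F_E$. So we assume $\#(E)\ge m+1$, and set
\[
\delta(y):=r_{m+1}(y,E).
\]
Let $Q$ be a cube given by Lemma \ref{lem.pou} with $\rho=\delta$. Every point of $Q$ is at distance less than $\delta(y_Q)$ from $y_Q$. Consequently, any set $S$ of $m$ points of $E$ nearest to $y_Q$ satisfies
\begin{equation}\label{eq.nearest}
E\cap Q\subset S,\qquad\text{and}\qquad S\subset B(y,2\delta(y))\ \text{ if }y\in Q\text{ and }\delta(y)<1/2.
\end{equation}

\subsection{The cases $m=1$ and $n=1$}

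These cases follow by gluing local interpolants in the manner of Whitney \cite{W34-1,W34-2}.

\begin{lemma}\label{lem.easy}
$D_I(1,n)\le n+1$ and $D_I(m,1)\le m+1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem.pou} with $\rho=\delta$, and let $S_Q$ consist of $m$ points of $E$ nearest to $y_Q$. Write $M=\norm{f}_{C^m_I(E)}$.

Suppose $m=1$. Write $S_Q=\set{z_Q}$ and put $\E(f)=\sum_Q\theta_Qf(z_Q)$. This function is $I$-valued, and it extends $f$ by \eqref{eq.nearest}. For $y\in Q\cap Q'$, we have $\abs{f(z_Q)-f(z_{Q'})}\le CM\delta(y)$. This follows from \eqref{eq.nearest} if $\delta(y)<1/2$, and from $\abs f\le M$ otherwise. By \eqref{eq.leibniz}, $\E(f)$ has norm at most $CM$. Near any point, it involves at most $n+1$ values of $f$.

Suppose $n=1$. Let $\Q^0,\Q^1$ be the two subfamilies in Lemma \ref{lem.pou}(A), and put $\vartheta=\sum_{Q\in\Q^1}\theta_Q$. Fix a smooth nonnegative partition of unity $\eta_0,\dots,\eta_m$ on $[0,1]$ in which only consecutive supports meet, with $\eta_0=1$ near $0$ and $\eta_m=1$ near $1$. Suppose $Q\in\Q^0$ meets $Q'\in\Q^1$. Exchanging one point at a time, we find $m$-point sets $S^0=S_Q,S^1,\dots,S^m=S_{Q'}$ with
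\[
S_Q\cap S_{Q'}\subset S^l\subset S_Q\cup S_{Q'}\quad\text{and}\quad\#(S^l\cup S^{l+1})\le m+1.
\]
On $Q\cap Q'$, we define $\E(f)=\sum_l\eta_l(\vartheta)F_{S^l}$. At a point lying in only one interval $Q\in\Q$, we define $\E(f)=F_{S_Q}$. Since $\vartheta=0$ or $1$ at such points, the first formula remains valid in a neighborhood of $Q\cap Q'$. Thus $\E(f)$ is $m$ times continuously differentiable and $I$-valued, and it involves at most $m+1$ values of $f$ near any point. It extends $f$ by \eqref{eq.nearest}.

Let $S$ be one of the sets used at $y$. If $\delta(y)<1/2$, then $F_S-F_E$ has $m$ zeros within distance $2\delta(y)$ of $y$, so Rolle's theorem gives
\[
|(F_S-F_E)^{(j)}(y)|\le CM\delta(y)^{m-j}\quad\text{for }0\le j\le m.
\]
For $\delta(y)\ge1/2$, this is trivial. Since $|(\eta_l\circ\vartheta)^{(j)}|\le C\delta^{-j}$, the product rule yields $\norm{\E(f)-F_E}_{C^m(\R)}\le CM$.
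\end{proof}

\subsection{Frames}

For the rest of Section \ref{S.upper}, $m=2$, so that $\delta(y)=r_2(y,E)$. We set
\[
s_1:=2,\qquad s_k:=3\cdot2^{k-2}\ \text{ for }k\ge2.
\]

\begin{definition}
A \underline{$1$-frame} is a pair $A=(S,V)$, where $S=\set{z,z'}$ consists of two distinct points of $E$, and $V=\R(z-z')$. Its \underline{width} at $y$ is $w_A(y):=r_2(y,S)$.

For $2\le k\le n$, a \underline{$k$-frame} is a pair $A=(S,V)$, where $S\subset E$, $1\le\#(S)\le s_k$, and $V\subset\Rn$ is any $k$-dimensional subspace. Its \underline{width} at $y$ is
\[
w_A(y):=\sup\set{\abs{\Pi_V\nabla\phi(y)}:\phi|_S=0,\ \norm{\phi}_*\le1}.
\]
For $1\le k\le n$, let $\rho_k(y)$ be the infimum of $w_A(y)$ over all $k$-frames $A$.
\end{definition}

\begin{lemma}\label{lem.frame}
Let $A=(S,V)$ be a $k$-frame. Then $w_A$ is $1$-Lipschitz, and the following hold.
\begin{enumerate}[(A)]
\item $\abs{\Pi_V\nabla\phi(y)}\le w_A(y)\norm{\phi}_*$ whenever $\phi|_S=0$.
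\item $c\,r_2(y,S)\le w_A(y)\le1$.
\end{enumerate}
In particular, $\rho_k$ is $1$-Lipschitz, $c\delta\le\rho_k\le1$, and $\rho_1=\delta$.
\end{lemma}

\begin{proof}
For $k=1$, part (A) follows from Rolle's theorem on the segment $[z,z']$, and the rest is clear. For $k\ge2$, only the lower bound in (B) needs proof. Let $r=r_2(y,S)$. The ball $B(y,r)$ contains at most one point $z$ of $S$; put $z=y$ if it contains none. For a unit vector $\xi\in V$, the function $\phi(x)=r\chi(\frac{x-y}r)\,\xi\cdot(x-z)$ vanishes on $S$ and satisfies $\norm{\phi}_*\le C$ and $\nabla\phi(y)=r\xi$.
\end{proof}

Let $\Q_k$ be the family given by Lemma \ref{lem.pou} with $\rho=\rho_k$. We regard cubes from different families as distinct. For $Q\in\Q_k$, choose a $k$-frame $A_Q=(S_Q,V_Q)$ with $w_{A_Q}(y_Q)\le2\rho_k(y_Q)$. When $k=1$, we take $S_Q$ to be two points of $E$ nearest to $y_Q$. Let $z_Q$ be a point of $S_Q$ nearest to $y_Q$. By Lemmas \ref{lem.pou}(B) and \ref{lem.frame},
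\begin{equation}\label{eq.AQ}
w_{A_Q}(y)\le3\rho_k(y)\quad\text{and}\quad\min\set{1,\abs{y-z_Q}}\le C\rho_k(y)\quad\text{for }y\in Q\in\Q_k.
\end{equation}
All these choices depend only on $E$.

\subsection{The gradient field}

Fix $f\in C^2_I(E)$, and put
\begin{equation}\label{eq.M}
M:=\max\set{\norm{f}_{C^2_I(S)}:S\subset E,\ \#(S)\le s_{n+1}}.
\end{equation}
This number will occur in the estimates, but not in the construction. For $z\in E$, let $h(z):=\sqrt{d(f(z))}$. If $\#(S)\le s_{n+1}$, then $\norm{F_S}_*\le CM$, so Lemma \ref{lem.glaeser} gives
\begin{equation}\label{eq.h}
\begin{aligned}
\abs{\nabla F_S(z)}&\le C\sqrt M\,h(z)&&\text{for }z\in S,\\
\abs{h(z)-h(z')}&\le C\sqrt M\abs{z-z'}&&\text{for }z,z'\in E.
\end{aligned}
\end{equation}
For $t\ge0$ and $Q\in\Q_k$, we define the damped gradient
\[
g_Q^t:=\min\set{1,\frac t{h(z_Q)}}\nabla F_{S_Q}(z_Q),
\]
with $g_Q^t:=0$ if $h(z_Q)=0$. By \eqref{eq.h}, we always have $g_Q^{h(z_Q)}=\nabla F_{S_Q}(z_Q)$, and
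\begin{equation}\label{eq.g}
g_Q^0=0,\qquad |g_Q^t-g_Q^{t'}|\le C\min\{M,\sqrt M\abs{t-t'}\}.
\end{equation}
We define smooth vector fields on $\Rn$ by $v^t_{n+1}:=0$ and
\begin{equation}\label{eq.v}
v_k^t:=\sum_{Q\in\Q_k}\theta_Q\cdot\big(v^t_{k+1}+\Pi_{V_Q}(g_Q^t-v^t_{k+1})\big)\quad\text{for }k=n,\dots,1.
\end{equation}
Write $v^t:=v_1^t$. This field is linear in the vectors $g^t_Q$, and $\abs{\d^\alpha\theta_Q}\le C\delta^{-\abs\alpha}$ for all the cubes involved. Hence \eqref{eq.g} implies
\begin{equation}\label{eq.crude}
\begin{aligned}
\abs{v^t}+\delta\abs{\nabla v^t}&\le C\min\{M,\sqrt M\,t\},\\
|v^t-v^{t'}|&\le C\sqrt M\abs{t-t'}.
\end{aligned}
\end{equation}
The next lemma contains the main estimates.

\begin{lemma}\label{lem.main}
Let $y\in\Rn$ and $z\in E$ satisfy $\abs{y-z}\le2\delta(y)$, and let $t=h(z)$. Then the following hold for $1\le k\le n$.
\begin{enumerate}[(A)]
\item $\abs{\Pi_V(v_k^t(y)-\nabla F_S(y))}\le CMw_A(y)$ for every $k$-frame $A=(S,V)$.
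\item $\abs{\d^\alpha v_k^t(y)}\le CM\delta(y)^{1-\abs\alpha}$ for $\abs\alpha=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $k$. For $k=n+1$, (A) is vacuous and (B) is trivial. Assume both hold for $k+1$. All widths below are evaluated at $y$. Put $u:=v^t_{k+1}(y)$, and for each $k$-frame $A=(S,V)$ put
\[
p_A:=u+\Pi_V(\nabla F_S(y)-u).
\]

\begin{claim}\label{claim.p}
Any two $k$-frames $A=(S,V)$ and $A'=(S',V')$ satisfy $\abs{p_A-p_{A'}}\le CM(w_A+w_{A'})$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim.p}]
We may assume that $\#(S\cup S')\le s_{k+1}$. Indeed, this can fail only if $k=1$ and $S\cap S'=\varnothing$. In that case, one point of $S$ and one point of $S'$ form a $1$-frame of width at most $\max\set{w_A,w_{A'}}$, and we compare both $A$ and $A'$ with it.

Put $\xi:=\nabla F_{S\cup S'}(y)-u$. Applying Lemma \ref{lem.frame}(A) to $F_S-F_{S\cup S'}$ and to $F_{S'}-F_{S\cup S'}$, we get
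\[
\abs{p_A-p_{A'}}\le\abs{(\Pi_V-\Pi_{V'})\xi}+CM(w_A+w_{A'}).
\]
If $k=n$, then $V=V'$ and we are done. Let $k<n$. By the singular value decomposition, there are orthonormal bases $(a_i)$ of $V$ and $(a_i')$ of $V'$ with $a_i\cdot a_j'=0$ for $i\ne j$ and $a_i\cdot a_i'=\cos\gamma_i$, where $0\le\gamma_i\le\pi/2$. Then $\abs{a_i-a_i'}\le\sqrt2\sin\gamma_i$, and
\begin{equation}\label{eq.proj}
(\Pi_V-\Pi_{V'})\xi=\sum_{i:\,\gamma_i>0}\Big[\big((a_i-a_i')\cdot\xi\big)a_i+(a_i'\cdot\xi)(a_i-a_i')\Big].
\end{equation}
If $\gamma_i>0$, then $\nu_i:=(a_i-\cos\gamma_i\,a_i')/\sin\gamma_i$ is a unit vector orthogonal to $V'$. Let $W_i:=V'\oplus\R\nu_i$. By Lemma \ref{lem.frame}(A), the $(k+1)$-frame $(S\cup S',W_i)$ has width at most $w_{A'}+(w_A+w_{A'})/\sin\gamma_i$. The induction hypothesis (A) therefore gives
\[
\abs{\Pi_{W_i}\xi}\le CM(w_A+w_{A'})/\sin\gamma_i.
\]
Since $a_i,a_i'\in W_i$, each term of \eqref{eq.proj} has length at most $CM(w_A+w_{A'})$. The claim follows.
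\end{proof}

For $Q\in\Q_k$, let $G_Q:=v^t_{k+1}+\Pi_{V_Q}(g_Q^t-v^t_{k+1})$, so that $v_k^t=\sum_Q\theta_QG_Q$. Suppose $y\in Q$. By \eqref{eq.AQ}, \eqref{eq.h}, \eqref{eq.g}, and the bound $\abs{y-z}\le C\rho_k(y)$,
\begin{align*}
|G_Q(y)-p_{A_Q}|&\le|g_Q^{h(z)}-g_Q^{h(z_Q)}|+|\nabla F_{S_Q}(z_Q)-\nabla F_{S_Q}(y)|\\
&\le CM\big(\min\set{1,\abs{z-z_Q}}+\min\set{1,\abs{y-z_Q}}\big)\le CM\rho_k(y).
\end{align*}
Since $\rho_k(y)\le w_A$, Claim \ref{claim.p} and \eqref{eq.AQ} now give
\begin{equation}\label{eq.GQ}
\abs{G_Q(y)-p_A}\le CMw_A\quad\text{for every $k$-frame $A$ and every }Q\ni y.
\end{equation}
Averaging \eqref{eq.GQ} with the weights $\theta_Q(y)$, and using $\Pi_Vp_A=\Pi_V\nabla F_S(y)$, we obtain (A).

Taking $A=A_{Q_0}$ in \eqref{eq.GQ}, we get $\abs{G_Q(y)-G_{Q_0}(y)}\le CM\rho_k(y)$ for $Q,Q_0\ni y$. By the induction hypothesis (B), $\abs{\d^\beta G_Q(y)}\le CM\delta(y)^{1-\abs\beta}$ for $\abs\beta=1,2$. We insert these bounds in \eqref{eq.leibniz}. Since $\abs{\d^\beta\theta_Q}\le C\rho_k^{-\abs\beta}$ and $\rho_k\ge c\delta$, we obtain (B).
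\end{proof}

\subsection{The operator for $m=2$}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm.main}(B) and \ref{thm.fp}]
Let $Q\in\Q_1$, and write $z=z_Q$ and $t=h(z)$. Call $Q$ \underline{near} if $\abs{y_Q-z}<1$. If $Q$ is near and $t>0$, we set
\[
H_Q(y):=f(z)+t^2\sin\big(\ell(y)/t^2\big),\quad\text{where }\ell(y):=v^t(y)\cdot(y-z).
\]
Otherwise we set $H_Q:\equiv f(z)$. We define
\[
\E(f):=\sum_{Q\in\Q_1}\theta_QH_Q.
\]
Since $\abs{H_Q-f(z)}\le t^2=d(f(z))$, each $H_Q$ is $I$-valued, and so is $\E(f)$. A point of $E\cap Q$ is at distance less than $\delta(y_Q)$ from $y_Q$, so it must be $z_Q$. Hence $\E(f)=f$ on $E$.

By \eqref{eq.v}, the function $\E(f)$ is determined near $y$ by the values of $f$ on
\[
S(y):=\bigcup_{k=1}^n\ \bigcup_{Q\in\Q_k,\ Q\ni y}S_Q.
\]
Here we used that the damping levels $t=h(z_Q)$ come from points $z_Q\in S_Q$ with $y\in Q\in\Q_1$. The set $S(y)$ has at most $(n+1)(s_1+\dots+s_n)=(n+1)(3\cdot2^{n-1}-1)$ points.

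It remains to show that $\norm{\E(f)}_{C^2(\Rn)}\le CM$, with $M$ as in \eqref{eq.M}. Fix $y$ and write $\delta=\delta(y)$. By \eqref{eq.leibniz}, it suffices to prove that, for all $Q,Q'\in\Q_1$ containing $y$ and all $\abs\alpha\le2$,
\begin{equation}\label{eq.goal}
\abs{\d^\alpha H_Q(y)}\le CM\quad\text{and}\quad\abs{\d^\alpha(H_Q-H_{Q'})(y)}\le CM\delta^{2-\abs\alpha}.
\end{equation}

Suppose $Q$ is near. Then $\abs{y_Q-z}\le\delta(y_Q)$, so $\abs{y-z}\le2\delta$. Suppose also $t>0$. By \eqref{eq.crude} and Lemma \ref{lem.main}(B), at the point $y$ we have
\[
\delta^{-1}\abs\ell+\abs{\nabla\ell}\le C\min\{M,\sqrt M\,t\},\qquad\abs{\nabla\ell-v^t}\le CM\delta,\qquad\abs{\nabla^2\ell}\le CM.
\]
Therefore $\abs{H_Q}\le\abs{f(z)}+\abs\ell\le CM$, $\abs{\nabla H_Q}\le\abs{\nabla\ell}\le CM$, and $\abs{\nabla^2H_Q}\le\abs{\nabla^2\ell}+t^{-2}\abs{\nabla\ell}^2\le CM$. For all other cubes, $H_Q$ is a constant of size at most $M$. This proves the first half of \eqref{eq.goal}. It also proves the second half when $\abs\alpha=2$ or $\delta\ge1/2$.

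Since $\abs{\sin s-s}\le s^2/2$ and $\abs{\cos s-1}\le\abs s$, the bounds on $\ell$ also give
\begin{equation}\label{eq.approx}
\begin{aligned}
\abs{H_Q(y)-f(z)-v^t(y)\cdot(y-z)}&\le CM\delta^2,\\
\abs{\nabla H_Q(y)-v^t(y)}&\le CM\delta.
\end{aligned}
\end{equation}
These estimates hold for near cubes with $t=0$ as well, because $v^0\equiv0$.

Now let $\delta<1/2$. Then both $Q$ and $Q'$ are near. Write $z'=z_{Q'}$ and $t'=h(z')$. By \eqref{eq.crude} and \eqref{eq.h}, we have $|v^t(y)-v^{t'}(y)|\le CM\delta$. Together with \eqref{eq.approx}, this settles the case $\abs\alpha=1$, and reduces the case $\alpha=0$ to the inequality
\[
\abs{f(z)-f(z')-v^t(y)\cdot(z-z')}\le CM\delta^2.
\]
We may assume $z\ne z'$. The set $S=\set{z,z'}$ defines a $1$-frame of width at most $2\delta$ at $y$. By Lemma \ref{lem.main}(A), we may replace $v^t(y)$ by $\nabla F_S(y)$ at a cost of $CM\delta^2$. The inequality then follows from Taylor's theorem for $F_S$. This proves \eqref{eq.goal}, and with it both upper bounds.
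\end{proof}

\section{Lower bounds for the depth}

Throughout this section, $\tau$ is a fixed interior point of $I$. When we assume that Problem \ref{prob} has a positive answer, we call its constants $C_0$ and $D$.

\subsection{The cases $m=1$ and $n=1$}

\begin{lemma}\label{lem.easy-lower}
$D_I(1,n)\ge n+1$ and $D_I(m,1)\ge m+1$.
\end{lemma}

\begin{proof}
In both cases, we choose a large integer $K$ and then a small $\lambda>0$.

Let $m=1$ and $E=\lambda\set{0,\dots,K}^n$. For $z\in E$, let $U_z$ be the set of $x\in B(z,\lambda K/2)$ such that $\E(f)(x)\ne\E(g)(x)$ for some $f,g$ that differ only at $z$. This set is open. Given $x\in[0,\lambda K]^n$, consider the data $f\equiv\tau$ and $g(y)=\tau+\lambda K\chi(\frac{y-x}{\lambda K})$. Their extensions have gradients bounded by $\Lambda:=C_0(\abs\tau+C)$, and they differ by $\lambda K$ at a point of $E$ nearest to $x$. So $\E(f)(x)\ne\E(g)(x)$, provided $K>\Lambda\sqrt n$. Passing from $f$ to $g$ one value at a time, we see that $x$ lies in some $U_z$. By Lebesgue's theorem, some $x$ lies in $n+1$ of the sets $U_z$. The corresponding points $z$ all belong to $S(x)$.

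Let $n=1$, $E=\lambda\set{0,\dots,m}$, and $f(x)=\tau+Kx^m$. By Rolle's theorem, $\E(f)^{(m)}(x_0)=m!K$ for some $x_0$. Suppose $\#(S(x_0))\le m$. Then $f$ agrees on $S(x_0)$ with $g(x)=\tau+K\chi(x)\lambda^mp(x/\lambda)$, where $p$ belongs to a fixed finite list of polynomials of degree less than $m$. As $\lambda\to0$, we have $g\to\tau$ in $C^m(\R)$. Hence, for small $\lambda$, $m!K=\E(g|_E)^{(m)}(x_0)\le C_0(\abs\tau+1)$, which is false for large $K$.
\end{proof}

Lemmas \ref{lem.easy} and \ref{lem.easy-lower} prove Theorem \ref{thm.main}(A).

\subsection{Clusters}

We write points of $\Rn$ as $y=(y',y_n)$ and identify $\R^{n-1}$ with $\set{y_n=0}$. The next lemma produces $s_n$ points that together determine a gradient, although no proper subset does. It is a version of Shvartsman's result \cite{Shv87,BS01} that his finiteness number is optimal. We give a proof because we need to control the supports.

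\begin{lemma}\label{lem.cluster}
Let $n\ge2$ and $0<\epsilon\le1/4$. There are a set $Z\subset B(0,\epsilon)\subset\Rn$ with $\#(Z)=s_n$, and smooth functions $\psi_z$ on $\R^{n-1}$, $z\in Z$, such that the following hold.
\begin{enumerate}[(A)]
\item If $\phi|_Z=0$, then $\abs{\nabla\phi(0)}\le C[\phi]$, with $C$ independent of $\epsilon$.
\item $\psi_z$ is supported in $B(0,\epsilon)$, $\norm{\psi_z}_{C^2(\R^{n-1})}\le\epsilon$, and $y_n=\psi_z(y')$ for all $y\in Z\setminus\set z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. The number $a>0$ below is chosen last, and is sufficiently small.

For $n=2$, let $Z=\set{(0,0),(a,0),(-a,a^2)}$. If $\phi|_Z=0$, Taylor's theorem gives $\abs{\d_1\phi(0)}\le a[\phi]$ and $\abs{-a\d_1\phi(0)+a^2\d_2\phi(0)}\le a^2[\phi]$, which imply (A). Any two points of $Z$ lie on the graph of an affine function with coefficients of size at most $a$. Multiplying it by $\chi(\cdot/\epsilon)$ gives (B).

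Let $n\ge3$. Take $Z'\subset\R^{n-1}$ and $\psi'_\zeta$, $\zeta\in Z'$, from the induction hypothesis, with $\epsilon'$ a small multiple of $\epsilon$. For $x\in\R^{n-1}$, put $\Psi_\zeta(x):=\chi(x)\psi'_\zeta(x_1,\dots,x_{n-2})$. Then $\Psi_\zeta$ has $C^2$ norm at most $C\epsilon'$, and $\Psi_\zeta(w)=w_{n-1}$ for $w\in Z'\setminus\set\zeta$. With $e_1$ the first coordinate vector, define
\[
Z:=\set{(aw,0):w\in Z'}\cup\set{\big(a(e_1+w),\,a^2w_{n-1}\big):w\in Z'}.
\]
For the point $z$ that corresponds to $\zeta\in Z'$ in the first or the second copy, respectively, we take
\[
\psi_z(x):=ax_{n-1}\chi(x/\epsilon)-a^2\Psi_\zeta(x/a)\qquad\text{or}\qquad\psi_z(x):=a^2\Psi_\zeta(x/a-e_1).
\]
Since $n-1\ge2$, the second copy lies in the hyperplane $y_n=ay_{n-1}$. Also, $\Psi_\zeta(w\pm e_1)=0$ for $w\in Z'$. Part (B) follows by substitution.

Now let $\phi|_Z=0$ and $[\phi]\le1$. The functions $a^{-2}\phi(ax,0)$ and $a^{-2}\phi(a(e_1+x),a^2x_{n-1})$ vanish on $Z'$, and their Hessians are bounded by $C$. By the induction hypothesis,
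\[
\abs{\d_i\phi(0)}\le Ca\ \text{ for }i<n,\qquad\abs{a^{-1}\d_{n-1}\phi(ae_1)+\d_n\phi(ae_1)}\le C.
\]
Since $\abs{\nabla\phi(ae_1)-\nabla\phi(0)}\le a$, we conclude that $\abs{\d_n\phi(0)}\le C$. This proves (A).
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm.fp}]
Take $Z\subset\R^{n+1}$ from Lemma \ref{lem.cluster}. Any two points of $Z$ lie on a common graph, so $y\mapsto y'$ is injective on $Z$. For small $\lambda$, let $E=\set{\lambda y':y\in Z}$ and $f(\lambda y')=\tau+\epsilon^{-1}\lambda^2y_{n+1}$. Then $\#(E)=3\cdot2^{n-1}$. The functions $\tau+\epsilon^{-1}\lambda^2\psi_z(\cdot/\lambda)$ show that $f$ has trace norm at most $\abs\tau+1$ on every proper subset of $E$. If $F$ extends $f$, then $y_{n+1}-\epsilon\lambda^{-2}(F(\lambda y')-\tau)$ vanishes on $Z$, so $1\le C\epsilon[F]$ by Lemma \ref{lem.cluster}(A). Since $\epsilon$ is arbitrary, the proof is complete.
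\end{proof}

\subsection{The case $m=2$}

We first put the problem in a form suited to induction on $n$.

\begin{definition}
Let $\T(R)$ be the set of $\phi\in C^2(\Rn)$ supported in $B(0,R)$ with $[\phi]\le R$. Let $E\subset B(0,R)$ be finite. A \underline{$(\Lambda,R)$-operator} on $E$ is a map $T$ that assigns to each $f\in\set{\phi|_E:\phi\in\T(R)}$ a twice continuously differentiable extension $Tf$, with
\[
[T(\phi|_E)]\le\Lambda(1+[\phi])\quad\text{for all }\phi\in\T(R).
\]
A point $z\in E$ is \underline{active} at $x\in\Rn$ if there are $f,g$ in the domain of $T$, differing only at $z$, such that $\d^\alpha Tf(x)\ne\d^\alpha Tg(x)$ for some $\abs\alpha\le2$.
\end{definition}

Put $D_n:=3(n-1)2^{n-1}+3$. Then $D_1=3$ and $D_n=D_{n-1}+ns_n$.

\begin{lemma}\label{lem.active}
For all $n\ge1$ and $\Lambda\ge1$, there are $R\ge1$ and a finite set $E\subset B(0,R)\subset\Rn$ such that every $(\Lambda,R)$-operator on $E$ has at least $D_n$ active points at some $x\in B(0,R)$.
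\end{lemma}

The idea is to place clusters along a lattice in a hyperplane. We show that $n$ whole clusters are active throughout some ball of a definite radius. Inside that ball, we find a tiny copy of the example in dimension $n-1$.

\begin{proof}
For $n=1$, let $E=\set{0,1,2}$ and $f=(0,0,3\Lambda)$. For each $z\in E$, we can change $f$ at $z$ alone to obtain affine data $g_z$. If $R$ is large, all these data lie in the domain of $T$, and $g_z=\phi|_E$ for some $\phi\in\T(R)$ with $[\phi]\le1$. There is $x\in(0,2)$ with $(Tf)''(x)=3\Lambda$, whereas $\abs{(Tg_z)''(x)}\le2\Lambda$. So all three points are active at $x$.

Let $n\ge2$. We make the following choices, in order.
\begin{itemize}
\item $K$ is a large integer, depending on $n$ and $\Lambda$. Put $\Gamma=[0,2K+1]^{n-1}$ and $J=\Gamma\cap\mathbb Z^{n-1}$.
\item $1/r$ is a large integer, depending on $n,\Lambda,K$. Tile $\Gamma$ by cubes of sidelength $r$, and let $P$ be the set of their centers. The balls of radius $r/4$ about the points of $J\cup P$ are pairwise disjoint.
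\item $Z$ and $\psi_z$ are given by Lemma \ref{lem.cluster} with $\epsilon=\min\set{1/K,r/4}$.
\item $R'$ and $E'\subset\R^{n-1}$ are given by the induction hypothesis with $C_*\Lambda$ in place of $\Lambda$, where $C_*=C_*(n)$ is specified below. Put $\mu=r/(4R')$ and
\[
E:=\bigcup_{j\in J}(j+Z)\ \cup\ \bigcup_{p\in P}(p+\mu E').
\]
\item $R$ is so large that $B(0,R)$ contains the $K$-neighborhood of $\Gamma$ and all the test functions below lie in $\T(R)$. Their Hessians will be bounded by $C\max\set{K,R'}$.
\end{itemize}
Let $T$ be a $(\Lambda,R)$-operator on $E$.

\begin{claim}\label{claim.cover}
For each $x\in\Gamma$, there is $j\in J$ with $\abs{j-x}\le K$ such that every point of $j+Z$ is active at every point of $B(x,nr)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim.cover}]
Suppose not, and let $J_x=\set{j\in J:\abs{j-x}\le K}$. For each $j\in J_x$, there are $z_j\in Z$ and $x^j\in B(x,nr)$ such that $j+z_j$ is not active at $x^j$. Define
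\[
\phi(y):=K\chi\Big(\frac{y-x}K\Big)\Big(y_n-\sum_{j\in J_x}\psi_{z_j}(y'-j)\Big).
\]
The terms of the sum have disjoint supports, and $\epsilon\le1/K$, so $[\phi]\le C$. Moreover, $\d_n\phi(x)=K$, and $\phi$ vanishes on $E$ except possibly at the points $j+z_j$. For $j\in J_x$, put
\[
\phi_j(y):=K\chi\Big(\frac{j+z_j-x}K\Big)\chi(y-j)\big(y_n-\psi_{z_j}(y'-j)\big).
\]
This function agrees with $\phi$ at $j+z_j$ and vanishes on the rest of $E$. The $\phi_j$ have disjoint supports, so any partial sum of them has Hessian bounded by $CK$.

We pass from the data $0$ to the data $\phi|_E$ by adding the $\phi_j|_E$ one at a time. Adding $\phi_j|_E$ leaves the gradient of the extension at $x^j$ unchanged. It therefore changes the gradient at $x$ by at most $C\Lambda Kr$. By the choice of $r$,
\[
\abs{\nabla T(\phi|_E)(x)-\nabla T(0)(x)}\le C(2K+1)^{n-1}\Lambda Kr\le1.
\]
On the other hand, $T(0)$ and $T(\phi|_E)-\phi$ vanish on $E$ and have Hessians bounded by $C\Lambda$. Applying Lemma \ref{lem.cluster}(A) to a cluster $j+Z$ with $\abs{j-x}\le\sqrt n$, we see that their gradients at $x$ are at most $C\Lambda$. Hence $K\le\abs{\nabla\phi(x)}\le1+C\Lambda$, contrary to the choice of $K$.
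\end{proof}

For $j\in J$, let $U_j$ be the set of $x\in\Gamma$ for which $j$ has the property in Claim \ref{claim.cover}. It is closed, because $\set{x:B(x,nr)\subset X}$ is closed for every set $X$. Its diameter is at most $2K$. By Lebesgue's theorem, some $x^0\in\Gamma$ lies in $n$ of these sets. So there are $ns_n$ cluster points that are active throughout $B(x^0,nr)$.

Choose $p\in P$ with $B(p,r/4)\subset B(x^0,nr)$. For $\tilde\phi\in\T(R')$ on $\R^{n-1}$, put
\[
\phi(y):=\mu^2\tilde\phi\Big(\frac{y'-p}\mu\Big)\chi(y_n).
\]
Since $\tilde\phi$ is supported in $B(0,R')$ and $\mu R'\le1$, we have $[\phi]\le C_*[\tilde\phi]$ for some $C_*=C_*(n)\ge1$. Also, $\phi$ vanishes on $E\setminus(p+\mu E')$. Therefore
\[
T'(\tilde\phi|_{E'})(w):=\mu^{-2}\,T(\phi|_E)(p+\mu w),\qquad w\in\R^{n-1},
\]
is a well-defined $(C_*\Lambda,R')$-operator on $E'$. By the induction hypothesis, it has $D_{n-1}$ active points at some $w\in B(0,R')$. The corresponding points of $p+\mu E'$ are active for $T$ at $p+\mu w\in B(x^0,nr)$. In all, $D_{n-1}+ns_n=D_n$ points are active there.
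\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm.main}(B)]
Take $E,R$ from Lemma \ref{lem.active} with $\Lambda=CC_0(1+\abs\tau)$, where $C$ is large. Choose $\lambda>0$ so small that, for all $\phi\in\T(R)$, the function $\phi_\lambda:=\tau+\lambda^2\phi(\cdot/\lambda)$ is $I$-valued and has norm at most $\abs\tau+1+C[\phi]$. Let $\E$ be the operator for the set $\lambda E$. Then
\[
T(\phi|_E)(x):=\lambda^{-2}\big(\E(\phi_\lambda|_{\lambda E})(\lambda x)-\tau\big)
\]
is a $(\Lambda,R)$-operator on $E$. If $z$ is active at $x$, then $\lambda z\in S(\lambda x)$. Hence $D\ge D_n$.
\end{proof}

\section{Failure of bounded depth}

We now prove Theorem \ref{thm.neg}. Since $C_0$ and $N$ are arbitrary there, Theorem \ref{thm.main}(C) follows at once.

\begin{proof}[Proof of Theorem \ref{thm.neg}]
Replacing $I$ by $-I$ if necessary, we may assume that $I$ has a least element $\tau$. We write $(s,t)$ for the point $(s,t,0,\dots,0)\in\Rn$. Put
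\[
M_0:=\abs\tau+C,\qquad\Lambda:=2C_0M_0,\qquad N_0:=N-2m+3,
\]
where $C=C(m,n)$ is large. For $1\le i\le N_0$, let $\sigma_i:=1+i/N_0$. We will choose the parameters $a,R,A,\lambda,\eta$, in this order.

Let $q(s):=(s+1)(s+2)\cdots(s+m-2)$ and
\[
P_i(s):=a\Big(1-\frac{q(s)}{q(\sigma_i)}\Big).
\]
Then $P_i$ has degree $m-2$, $P_i(\sigma_i)=0$, and $P_i(-l)=a$ for $1\le l\le m-2$. Since $q$ is positive and strictly increasing on $[0,\infty)$, we can choose $a$ so large that
\begin{equation}\label{eq.sep}
\abs{P_i(0)-P_j(0)}>2C_1(1+\Lambda)\quad\text{for }i\ne j,
\end{equation}
where $C_1=C_1(m)$ is the constant in Claim \ref{claim.rigid} below.

Fix a smooth function $\beta$ on $\R$ with $\beta(0)=0$, $\beta''(0)>0$, and $\beta>0$ away from $0$, such that $\beta(s)$ equals a constant $\kappa$ for $\abs s\ge1/N_0$. After multiplying by a small number, we may assume $|\beta^{(m)}|\le1$. Define
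\[
\Phi_i(x):=Ax_2^2+x_2P_i(x_1)\chi(x/R)+\beta(x_1-\sigma_i).
\]
The polynomial $x_2P_i(x_1)$ has degree $m-1$. So we can choose $R\ge4m$ so large that all $m$-th order derivatives of the middle term are bounded by $1$. The quotient $P_i(s)^2/\beta(s-\sigma_i)$ is bounded for $\abs s\le R$, $s\ne\sigma_i$. So we can choose $A\ge1$ so large that
\[
\big(P_i(x_1)\chi(x/R)\big)^2\le4A\,\beta(x_1-\sigma_i)\quad\text{for all $x$ and $i$}.
\]
Then $\Phi_i\ge0$ on $\Rn$.

Next, put
\[
F_i(x):=\tau+\chi(x)\,\lambda^m\Phi_i(x/\lambda).
\]
The $m$-th order derivatives of $\lambda^m\Phi_i(x/\lambda)$ are bounded by $2$. Its derivatives of order less than $m$ tend to zero uniformly on $B(0,1)$ as $\lambda\to0$. Here we use $m\ge3$, since the first term of $\Phi_i$ becomes $A\lambda^{m-2}x_2^2$. We fix $\lambda\le1/(4m)$ so small that
\[
F_i\in C^m_I(\Rn)\quad\text{and}\quad\norm{F_i}_{C^m(\Rn)}\le M_0\quad\text{for all }i.
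\]
Finally, we fix $\eta>0$ with $A\eta\le1$ and $\Lambda\lambda^{2-m}\eta\le1$.

Let $p_i:=(\lambda\sigma_i,0)$ and $x_*:=(0,\lambda\eta)$, and define
\[
E_0:=\set{(0,0)}\cup\bigcup_{l=1}^{m-2}\set{(-\lambda l,0),(-\lambda l,\lambda\eta)},\qquad E:=E_0\cup\set{p_1,\dots,p_{N_0}}.
\]
Then $\#(E)=N$. The data $f_i:=F_i|_E$ are as follows:
\[
f_i=\begin{cases}
\tau&\text{at }p_i,\\
\tau+\lambda^m(\kappa+a\eta+A\eta^2)&\text{at the points }(-\lambda l,\lambda\eta),\\
\tau+\lambda^m\kappa&\text{at all other points of }E.
\end{cases}
\]
In particular, $f_i$ and $f_j$ differ only at $p_i$ and $p_j$.

\begin{claim}\label{claim.rigid}
Let $G\in C^m_I(\Rn)$ have norm at most $\Lambda$ and agree with $f_i$ on $E_0\cup\set{p_i}$. Then
\[
\abs{\frac{G(x_*)-\tau-\lambda^m\kappa}{\lambda^m\eta}-P_i(0)}\le C_1(1+\Lambda),
\]
where $C_1$ depends only on $m$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim.rigid}]
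Consider
\[
H(s):=\frac{G(\lambda s,\lambda\eta)-G(\lambda s,0)}{\lambda^m\eta}-P_i(s).
\]
We must bound $\abs{H(0)}$. By the mean value theorem, $|H^{(m-1)}|\le\sup|\d_1^{m-1}\d_2G|\le\Lambda$. For $1\le l\le m-2$, we have $H(-l)=A\eta\in[0,1]$. Since $G\ge\tau=G(p_i)$, the gradient of $G$ vanishes at $p_i$. Taylor's theorem then gives $\abs{H(\sigma_i)}\le\Lambda\lambda^{2-m}\eta\le1$.

Thus $\abs H\le1$ at $m-1$ points of $[-m,2]$ whose mutual distances are at least $1$. Lagrange's interpolation formula with remainder gives $\abs{H(0)}\le C_1(1+\Lambda)$.
\end{proof}

By \eqref{eq.sep}, no value $G(x_*)$ satisfies the inequality of Claim \ref{claim.rigid} for two different indices.

We prove (A). If $S$ omitted two points $p_i,p_j$, then $f_i=f_j$ on $S$, and so $\E(f_i)(x_*)=\E(f_j)(x_*)$. This contradicts Claim \ref{claim.rigid}. Hence $\#(S)\ge N_0-1=N-2m+2$.

We prove (B). Suppose $i\ne j$ and no $S_\ell$ contains both $p_i$ and $p_j$. Let $f:=\min\set{f_i,f_j}$. On each $S_\ell$, it agrees with $f_i$ or with $f_j$. So $\norm{f}_{C^m_I(E)}\le C_0M_0$, and $f$ has an extension $G\in C^m_I(\Rn)$ of norm at most $\Lambda$. Claim \ref{claim.rigid} applies to $G$ with both indices $i$ and $j$, a contradiction. Each of the $\binom{N_0}2$ pairs $\set{p_i,p_j}$ therefore lies in some $S_\ell$, and (B) follows.
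\end{proof}

\medskip
\noindent\textbf{Note on notation.} The scale $\delta(y)=r_{m+1}(y,E)$ and property \eqref{eq.nearest}, introduced at the start of Section \ref{S.upper}, are used only in Lemma \ref{lem.easy}. In Sections 3.2--3.4, the symbol $\delta$ is redefined to mean $r_2(y,E)$, the truncated distance to the second nearest point of $E$, and not $r_3(y,E)$.

\end{document}
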